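\documentclass{amsart}
\usepackage{amsmath,amssymb,enumitem}

\newcommand{\pres}[3]{\textnormal{#1} \langle #2 \mid #3 \rangle}
\newcommand{\trev}{\mathrm{rev}}
\newcommand{\cc}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\hD}{\widehat{\mathcal{D}}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\ov}[1]{\overline{#1}}
\DeclareMathOperator{\IP}{IP}
\DeclareMathOperator{\WP}{WP}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{corollarys}{Corollary}
\newtheorem{theoremB}{Theorem}
\renewcommand{\thetheoremB}{\Alph{theoremB}}
\theoremstyle{definition}
\newtheorem{question}{Question}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\title[Special Monoids and their Groups of Units]{On the Word Problem for Special Monoids and their Groups of Units}
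\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nyberg-Brodda proved that if $\cc$ is a reversal-closed super-AFL, then a finitely presented special monoid has word problem in $\cc$ exactly when its group of units does. We give a necessary and sufficient condition on a trio $\cc$ for this conclusion to hold. Every trio closed under iterated insertion satisfies it. Examples are all super-AFLs, the growing context-sensitive languages, and the context-sensitive languages. For super-AFLs, the defining words may even form an arbitrary regular language. If the group of units is infinite, and either it is residually finite or there is a single defining relation, we determine the word problem up to real-time transductions. Finally, we show that the word problem for any finitely presented special monoid reduces in deterministic linear time to that of its group of units. This proves a strong form of a conjecture of Nyberg-Brodda.
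\end{abstract}

\maketitle

\noindent A monoid presentation is \textit{special} when each of its relations equates a word with the empty word. Groups have such presentations, as do free monoids and the bicyclic monoid $\B=\pres{Mon}{b,c}{bc=1}$. The study of the monoids so presented, the \textit{special monoids}, is guided by a principle going back to Adian \cite{Adian} and Makanin \cite{Makanin}: questions about a special monoid $M$ should be answerable inside its group of units $U(M)$. They showed that if $M$ is finitely presented, then so is $U(M)$, and an algorithm for the word problem of $U(M)$ yields one for $M$. Zhang \cite{Zhang} later gave short proofs using rewriting systems.

Formal languages give a finer measure of a word problem than decidability. The model result is due to Muller \& Schupp \cite{MS,Dunwoody}, and identifies the groups with context-free word problem as the virtually free ones. Duncan \& Gilman \cite{DG} attached a comparable language to each finitely generated monoid. Nyberg-Brodda \cite[Question~1]{NB} asked for a description of the special monoids for which this language lies in a given class $\cc$. His main theorem \cite[Theorem~A]{NB} states that
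\begin{equation}\label{Eq:star}
M \text{ has word problem in } \cc \iff U(M) \text{ has word problem in } \cc \tag{$\star$}
\end{equation}
for every finitely presented special monoid $M$, provided that $\cc$ is a super-AFL closed under reversal. To our knowledge this has remained the most general result of its kind. The same hypothesis is used in the later work \cite{NBfree} on free products.

The hypothesis is restrictive. A super-AFL is closed under erasing homomorphisms, which rules out the context-sensitive languages and the usual complexity classes. We are thus led to the following.

\begin{question}\label{Q:main}
For which classes $\cc$ does \eqref{Eq:star} hold for all finitely presented special monoids?
\end{question}

We answer this for all \textit{trios}, i.e.\ classes closed under inverse homomorphism, non-erasing homomorphism, and intersection with regular languages. For a language $L$, let $L^\circ$ be the set of words obtained from the empty word by repeatedly inserting words of $L$. Call a trio \textit{insertive} if it is closed under $L\mapsto L^\circ$. Call a special monoid \textit{regularly presented} if it has a special presentation, on finitely many generators, whose defining words form a regular language.

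\begin{theoremB}
Let $\cc$ be a trio. The following are equivalent.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item \eqref{Eq:star} holds for every finitely presented special monoid $M$.
\item If a finitely presented group $G$ has word problem in $\cc$, then so does $G\ast\B$.
\item If a finitely presented group has word problem in $\cc$, then it has word problem in some insertive trio contained in $\cc$.
\end{enumerate}
If $\cc$ is a full trio, then one may replace ``finitely presented'' by ``regularly presented'' in \textnormal{(i)}, and ``insertive trio'' by ``super-AFL'' in \textnormal{(iii)}.
\end{theoremB}

This gives the following (Corollary~\ref{Cor:classes}).

\begin{corollarys}
The equivalence \eqref{Eq:star} holds for every super-AFL and every regularly presented special monoid. For finitely presented special monoids it also holds for the growing context-sensitive, the deterministic context-sensitive, and the context-sensitive languages, for non-deterministic linear time, and for $\mathsf{NP}$.
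\end{corollarys}

Here ``regularly presented'' cannot be relaxed to allow a context-free set of defining words (Remark~\ref{Rem:CF}). Nor can ``super-AFL'' be relaxed to ``full AFL closed under substitution and reversal, and containing the context-free languages'' (Corollary~\ref{Cor:fails}).

We next consider one monoid at a time. Two languages are \textit{equivalent} if they belong to the same trios. The following theorem shows that, for a large family of special monoids, the word problem is determined by the group of units together with an invariant taking three values. We write $\mathbb{N}$ for the free monoid of rank one.

\begin{theoremB}
Let $M$ be a finitely presented special monoid whose group of units $G$ is infinite. Suppose that $G$ is residually finite, or that $M$ has a special presentation with one relation. Then the word problem of $M$ is equivalent to that of $G$, of $G\ast\mathbb{N}$, or of $G\ast\B$, according as $M$ is a group, is cancellative but not a group, or is not cancellative. In the last case, the least full trio containing the word problem of $M$ is the least super-AFL containing the word problem of $G$.
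\end{theoremB}

We do not know whether the hypothesis in the second sentence of Theorem~\ref{Thm:B} can be removed (Question~\ref{Q:open}).

Finally, we treat deterministic time, where the best possible result holds.

\begin{theoremB}
The word problem for a finitely presented special monoid $M$ can be solved in deterministic linear time with an oracle for the word problem of $U(M)$, using queries of linear total length.
\end{theoremB}

In particular, $M$ has linear-time word problem whenever $U(M)$ is hyperbolic. For virtually free $U(M)$, the bound obtained in \cite{NB} is that of matrix multiplication, and a quadratic bound is conjectured there. Our methods also answer a question from \cite{NB} on infix presentations (Proposition~\ref{Prop:infix}).

\setcounter{theoremB}{0}

\section{Introduction}

\noindent Our general references are \cite{Berstel} for languages and transductions, and \cite{LS} for combinatorial group theory.

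\subsection{Basic notation}

We write $\varepsilon$ for the empty word, $\equiv$ for equality of words, and $w^\trev$ for $w$ read backwards. Subwords are contiguous, and are considered together with their position. If a monoid $M$ is generated by a finite set $A$, then $\ov{w}\in M$ denotes the \textit{value} of $w\in A^\ast$, and
\[
\WP^M=\{u\#v^\trev \mid u,v\in A^\ast,\ \ov{u}=\ov{v}\},\qquad \IP^M=\{w\in A^\ast\mid \ov{w}=1\}.
\]
The first of these is the \textit{word problem} of $M$. A generating set of a group $G$ will be a finite subset $X\subseteq G$ with $1\in X=X^{-1}$, treated as an alphabet.

Free products are taken in the category of monoids. If $G$ is a group and $Y$ is a set, every element of $G\ast Y^\ast$ is uniquely of the form $g_0y_1g_1\cdots y_mg_m$ with $g_i\in G$ and $y_i\in Y$. We call $m$ its \textit{degree} and the $g_i$ its \textit{coefficients}; the \textit{inner} coefficients are $g_1,\dots,g_{m-1}$. Its \textit{segments} are the elements $y_ig_i\cdots g_{j-1}y_j$ for $1\le i\le j\le m$. A segment is \textit{terminal} if $j=m$.

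\subsection{Trios and iterated insertion}

A \textit{transducer} $T$ is a finite automaton in which each edge reads a letter or $\varepsilon$ and outputs a word. At the end of a successful path it appends a final output, chosen from a finite set attached to the final state. It is \textit{real-time} if every edge reads a letter. Let $T^{-1}(L)$ be the set of inputs of successful paths with output in $L$. Write $K\le L$ if $K=T^{-1}(L)$ for some real-time $T$, and $K\sim L$ if $K\le L\le K$. The relation $\le$ is transitive.

We use the conventions that a trio contains a non-empty language and is closed under adding $\varepsilon$ to a language. By the usual decomposition of a transducer into two homomorphisms and a regular language, the trio axioms then amount to downward closure under $\le$. Thus $\sim$ is the equivalence in Theorem~\ref{Thm:B}. A trio is \textit{full} if it is closed under all homomorphisms, or equivalently under $T^{-1}$ for all transducers $T$. The following is standard.

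\begin{lemma}\label{Lem:basic}
Let $N$ be a finitely generated submonoid of a finitely generated monoid $M$. Then $\WP^N\le\WP^M$ and $\IP^N\le\IP^M\le\WP^M$. If $H$ has finite index in a finitely generated group $G$, then $\WP^G\sim\IP^G\sim\IP^H$.
\end{lemma}
\begin{proof}
For the first three reductions, replace generators by words (reversed after $\#$), or append $\#$. For $\WP^G\le\IP^G$, delete $\#$ and invert each later letter. For $\IP^G\le\IP^H$, use Reidemeister--Schreier rewriting, with the cosets of $H$ as states.
\end{proof}

In particular, the choice of generators is immaterial. A \textit{full AFL} is a full trio closed under union, concatenation and Kleene star. It is a \textit{super-AFL} \cite{GreibachNested} if it is also closed under \textit{nested iterated substitution}. This operation takes languages $K$ and $K_a$ ($a\in A$) over $A$, with $a\in K_a$, and produces the set of words obtained from words of $K$ by repeatedly replacing a letter $a$ by a word of $K_a$.

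Iterated insertion was studied by Haussler \cite{Haussler}. Note that $L^\circ$ is the least submonoid of $A^\ast$ satisfying
\begin{equation}\label{Eq:ins}
a_1\cdots a_k\in L,\quad w_1,\dots,w_{k-1}\in L^\circ\quad\Longrightarrow\quad a_1w_1a_2\cdots w_{k-1}a_k\in L^\circ,
\end{equation}
where $k\ge1$ and the $a_i$ are letters.

\begin{proposition}\label{Prop:examples}
The following are insertive trios: every super-AFL; non-deterministic linear time; $\mathsf{NP}$; the deterministic context-sensitive, the context-sensitive, and the growing context-sensitive languages.
\end{proposition}
\begin{proof}
For a super-AFL, start from a new letter $\$$, repeatedly replace $\$$ by words $\$a_1\$\cdots a_k\$$ with $a_1\cdots a_k\in L$, and finally erase $\$$. The result is $L^\circ$.

For the next four classes, certify that $w\in L^\circ$ by marking the letters $a_1$ and $a_k$ in each use of \eqref{Eq:ins}. One pass with a pushdown store extracts the words $a_1\cdots a_k$. They have total length $|w|$, and each is tested for membership in $L$. The marking is guessed or, for deterministic linear space, all markings are tried. Treating paths of a real-time transducer in the same way shows that these classes are trios.

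By Buntrock \& Lory\'s \cite{BL}, the growing context-sensitive languages form a trio, and (up to $\varepsilon$) they are the languages of grammars whose symbols can be given positive integer weights so that every production increases the weight. Take such a grammar for $L\setminus\{\varepsilon\}$, with start symbol $S$, and rename each terminal $a$ as a non-terminal $\hat a$. Add non-terminals $[$ and $]$ and a start symbol $Z$, all of weight $1$, and productions
\[
Z\to[S],\quad Z\to Z[S],\quad \hat a\to\hat a[S],\qquad
\hat a\to a,\quad [\hat a\to a,\quad \hat a]\to a,\quad [\hat a]\to a.
\]
Give the terminals a large weight. Productions of the last four kinds can be postponed to the end of a derivation. Until then, the symbols directly inside any matching pair of brackets form a sentential form of the original grammar. Hence only words of $L^\circ$ are generated. By \eqref{Eq:ins}, all non-empty words of $L^\circ$ are generated.
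\end{proof}

\subsection{Special monoids}

From now on, let
\[
M=\pres{Mon}{A}{r=1\ (r\in R)},\qquad G=U(M),
\]
where $A$ is finite and $R\subseteq A^+$ may be infinite. A word is \textit{invertible} if its value lies in $G$. Let $Y\subseteq A$ be the set of non-invertible letters. Elements of $G\ast Y^\ast$ also have values in $M$, in the obvious way.

If $xy$ and $yz$ are invertible, then $y$ has a left and a right inverse, so $x$, $y$ and $z$ are all invertible. We use this \textit{overlap argument} freely. In particular, the union of two overlapping or adjacent invertible subwords is invertible.

Call a letter of a word $w$ \textit{exposed} if it lies in no invertible subword of $w$. If $y_1,\dots,y_m$ are the exposed letters, then $w\equiv u_0y_1u_1\cdots y_mu_m$ with every $u_i$ invertible. Put
\[
\nu(w)=\ov{u}_0\,y_1\,\ov{u}_1\cdots y_m\,\ov{u}_m\in G\ast Y^\ast.
\]
The following is due to Otto \& Zhang \cite[Theorem~5.2]{OZ}. We give a proof, as we need it for infinite $R$.

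\begin{lemma}\label{Lem:OZ}
For $u,v\in A^\ast$, we have $\ov{u}=\ov{v}$ if and only if $\nu(u)=\nu(v)$.
\end{lemma}
\begin{proof}
As $\nu(w)$ has value $\ov{w}$, it suffices to show that $\nu(w'rw'')=\nu(w'w'')$ for $r\in R$. An invertible subword of $w'w''$ remains invertible if $r$ is inserted in it. Conversely, an invertible subword of $w'rw''$ which meets $r$ can be enlarged to contain $r$, and then remains invertible when $r$ is deleted. So the two words have the same exposed letters, and $r$ is inserted into one of the $u_i$.
\end{proof}

We may therefore write $\nu(m)$ for $m\in M$. It has degree $0$ exactly when $m\in G$.

A non-empty invertible word is \textit{minimal} if it has no non-empty proper invertible prefix. It then has no such suffix either. Every invertible word is uniquely a product of minimal words, its \textit{minimal factors}. The minimal factors of the words of $R$ are the \textit{pieces} (these are the ``presentation pieces'' of \cite{NB}).

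\section{Invertible elements}

\noindent We first describe $M$ as a quotient of $G\ast Y^\ast$. This description is a variant of Zhang's rewriting system \cite{Zhang}, with group elements in place of invertible words. We then use it to compare $M$, in both directions, with a pushdown store whose entries are elements of $G$.

\subsection{Patterns}

Let $\mu$ be a minimal word. If $|\mu|=1$, its \textit{pattern} is the letter $\mu$ itself. Otherwise $\mu\equiv ywy'$ with $y,y'\in Y$, and its pattern is $y\,\nu(w)\,y'\in G\ast Y^\ast$. A minimal word has the same value as its pattern. Let $\Pi$ be the set of patterns of minimal words of length at least $2$.

For an invertible word $u$, let $\phi(u)$ be the sequence of patterns of its minimal factors, and let $\psi(u)$ be the sequence of their values.

\begin{lemma}\label{Lem:patterns}
Let $\Phi$ be the set of patterns of pieces. The pattern of every minimal word lies in $\Phi$, and $G\cong\pres{Gp}{\Phi}{\phi(r)=1\ (r\in R)}$.
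\end{lemma}
\begin{proof}
Insert $r\in R$ into an invertible word $u$. If this happens at an end of $u$ or between two minimal factors, then $\phi(r)$ is inserted into $\phi(u)$. Otherwise a minimal factor $\mu'\mu''$, with $\mu',\mu''$ non-empty, becomes $\mu'r\mu''$. This word is minimal. Indeed, a non-empty proper invertible prefix would have to meet $r$; enlarging it to contain $r$ and then deleting $r$ would give such a prefix of $\mu'\mu''$. By Lemma~\ref{Lem:OZ} the pattern is unchanged, and hence so is $\phi(u)$.

Thus, if $u$ and $v$ are invertible and $\ov{u}=\ov{v}$, then $\phi(u)$ and $\phi(v)$ differ by insertions and deletions of words $\phi(r)\in\Phi^\ast$. Given a minimal word $\mu$, apply this to $u\equiv\mu w$ and $v\equiv\varepsilon$, where $w$ represents the inverse of $\mu$. We find that $\phi(\mu w)\in\Phi^\ast$, which is the first claim. The same observation shows that the relations $\phi(r)=1$ present $G$ as a monoid, and so as a group.
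\end{proof}

The second claim is a form of the Adian--Makanin presentation. By the first, $\Pi$ is finite when $R$ is.

\begin{example}\label{Ex:M1}
Let $M_1=\pres{Mon}{a,b}{abaabbab=1}$. The minimal factors of the defining word are $ab$, $aabb$, $ab$ (see \cite{NB}). So $G$ is infinite cyclic, generated by $x=\ov{ab}$, and $\Pi$ consists of $ab$ and $axb$, with values $x$ and $x^{-2}$.
\end{example}

Call an element of $G\ast Y^\ast$ \textit{reduced} if none of its segments lies in $\Pi$.

\begin{lemma}\label{Lem:reduced}
For $m\in M$, the element $\nu(m)$ is the unique reduced element with value $m$.
\end{lemma}
\begin{proof}
A segment of $\nu(w)$ in $\Pi$ would give an invertible subword of $w$ containing exposed letters. So $\nu(w)$ is reduced.

Conversely, let $f=g_0y_1g_1\cdots y_ng_n$ be reduced, and let $w\equiv u_0y_1u_1\cdots y_nu_n$ with $\ov{u}_i=g_i$. It suffices to show that $y_1,\dots,y_n$ are exposed in $w$. If not, let $\mu$ be a shortest invertible subword containing one of them. Then $\mu$ is minimal and $|\mu|\ge2$. By the overlap argument, $\mu$ can neither begin nor end with a letter of some $u_i$. So $\mu\equiv y_iu_i\cdots u_{j-1}y_j$ with $i<j$. By the choice of $\mu$, the letters $y_{i+1},\dots,y_{j-1}$ are exposed in $u_iy_{i+1}\cdots u_{j-1}$. Hence the pattern of $\mu$ is a segment of $f$, a contradiction.
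\end{proof}

\begin{lemma}\label{Lem:ends}
Let $y_1g_1\cdots g_{k-1}y_k\in\Pi$. Then $y_1$ is not left invertible in $M$. For $i\ge2$, the terminal segment $y_ig_i\cdots y_k$ is reduced and is not right invertible in $M$.
\end{lemma}
\begin{proof}
Let $\mu\equiv y_1wy_k$ be a minimal word with this pattern. Its non-empty proper prefixes are right invertible but not invertible, and so are not left invertible. Dually, its non-empty proper suffixes are not right invertible. Every proper invertible subword of $\mu$ lies in $w$, and so contains none of $y_1,\dots,y_k$. Thus no proper segment of the pattern lies in $\Pi$.
\end{proof}

If $\Pi=\varnothing$, then $M\cong G\ast Y^\ast$ by Lemma~\ref{Lem:reduced}, so $M$ is cancellative. If $\Pi\neq\varnothing$, then by Lemma~\ref{Lem:ends} there are $s,t\in M$ with $st=1\neq ts$, and the equation $sts=s$ shows that $M$ is not cancellative. This dichotomy is known from Benois \cite{Benois}.

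Suppose now that $R$ is regular. Fix a finite automaton accepting $R$, without cycles if $R$ is finite, and write $i\xrightarrow{w}j$ if $w$ labels a path from $i$ to $j$. A \textit{span} is a pair of states $e=(e^-,e^+)$ such that some successful path goes from $e^-$ to $e^+$ while reading one of the minimal factors of its label. For states $i,j$, put
\[
W_{i,j}=\{\psi(u)\mid u \text{ is invertible and } i\xrightarrow{u}j\}.
\]

\begin{lemma}\label{Lem:regular}
Let $R$ be regular. For each span $e$, all words $v$ with $e^-\xrightarrow{v}e^+$ have the same value $x_e\in G$. The value of every minimal word is one of the $x_e$. Each $W_{i,j}$ is regular, and is finite if $R$ is finite. The group $G$ is finitely presented.
\end{lemma}
\begin{proof}
There are invertible words $r',r''$ such that $r'vr''\in R$ for all these $v$. This gives the first claim, and the second follows from Lemma~\ref{Lem:patterns}. Form an automaton on the same states, with an edge from $i$ to $j$ labelled $\ov{\mu}$ whenever $\mu$ is minimal and $i\xrightarrow{\mu}j$. It is finite, and its paths from $i$ to $j$ have label set $W_{i,j}$. This gives the third claim.

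The new automaton accepts $\psi(R)$, which by Lemma~\ref{Lem:patterns} is a set of defining relators for $G$. Discard the states on no successful path. For each state $i$, choose labels $\alpha_i$ and $\beta_i$ of paths from an initial state to $i$ and from $i$ to a final state, empty whenever possible. Consider the finitely many relators $\alpha_i\beta_i$ and $\alpha_ix\beta_j$, where $x$ labels an edge from $i$ to $j$. They imply that $\alpha_ix=\alpha_j$ for each edge, and that $\alpha_i=1$ for each initial or final state $i$. Hence they imply all the relators in $\psi(R)$.
\end{proof}

\subsection{Stacks over a group}

In this subsection $G$ is any group with a finite generating set $X$. Let $\Gamma$ be a finite set. A \textit{stack} is an element of $G\ast\Gamma^\ast$. Words over $X\cup\Gamma\cup\Gamma^{-1}$ act on stacks by partial bijections, according to
\[
s\cdot x=sx,\qquad s\cdot\gamma=s\gamma,\qquad (s\gamma)\cdot\gamma^{-1}=s\qquad(x\in X,\ \gamma\in\Gamma),
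\]
with $\gamma^{-1}$ undefined on all other stacks. The formal inverse $z^{-1}$ of a word $z$ acts as the inverse of $z$. Let $D_\Gamma(G)=\{z\mid 1\cdot z=1\}$. We record three facts.
\begin{enumerate}[label=(S\arabic*)]
\item $z_1z_2^{-1}\in D_\Gamma(G)$ if and only if $1\cdot z_1$ and $1\cdot z_2$ are defined and equal.
\item If $1\cdot z$ is defined, then $s\cdot z=s(1\cdot z)$ for every stack $s$. If $z$ does not contain $\gamma^{-1}$ and $(s\gamma)\cdot z$ is defined, then so is $1\cdot z$.
\item $D_{\{b\}}(G)=\IP^{G\ast\B}$, where $c=b^{-1}$.
\end{enumerate}
The first is clear, and the second follows by induction on $|z|$. For the third, the defining words of $G\ast\B$ act as the identity; conversely, by induction, $z$ equals $1\cdot z$ in $G\ast\B$ whenever the latter is defined.

Let $\cD(G)$ be the trio of all $K$ with $K\le D_\Gamma(G)$ for some $\Gamma$. Let $\hD(G)$ be the full trio defined in the same way using arbitrary transducers. The link between stacks of storage contents and nested iterated substitution goes back to Greibach \cite{GreibachNested}. Its formulation through free products with $\B$ is due to Zetzsche \cite{ZetzscheThesis,Zetzsche}, and parts (2) and (3) below are essentially known from that work. We also need the real-time statement (1).

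\begin{proposition}\label{Prop:stacks}
Let $G$ be a finitely generated group.
\begin{enumerate}[label=\textnormal{(\arabic*)}]
\item $\cD(G)$ is the least insertive trio containing $\IP^G$.
\item $\hD(G)$ is the least super-AFL containing $\IP^G$.
\item If $G\neq1$, then $G\ast\Gamma^\ast$ embeds in $G\ast\mathbb{N}$, and $K\le\IP^{G\ast\B}$ for all $K\in\cD(G)$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) We have $\IP^G=D_\varnothing(G)\in\cD(G)$. Let $L=\IP^G\cup\{\gamma\gamma^{-1}\mid\gamma\in\Gamma\}$, so that $L\le\IP^G$. In a word of $D_\Gamma(G)$, the first letter from $\Gamma^{-1}$, if there is one, ends a subword $\gamma w\gamma^{-1}$ with $w\in\IP^G$. By induction $D_\Gamma(G)=L^\circ$. Thus every insertive trio containing $\IP^G$ contains $\cD(G)$.

It remains to show that $K^\circ\in\cD(G)$ when $K=T^{-1}(D_\Gamma(G))$ with $T$ real-time. We may assume that $\varepsilon\notin K$ and that $T$ has no final outputs. We may also assume that it has a single initial state $\iota$, with no incoming edges, and a single final state $\tau\ne\iota$, with no outgoing edges.

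Define a real-time transducer $T^\circ$ as follows. Its states are those of $T$ other than $\iota$ and $\tau$, together with a new state which is the only initial and the only final state. For each of its states $i$, take a new stack letter $\gamma_i$. Each edge of $T$ leaving $\iota$ is replaced by copies leaving each $i$, with $\gamma_i$ prefixed to the output. Each edge entering $\tau$ is replaced by copies entering each $j$, with $\gamma_j^{-1}$ appended to the output. Edges from $\iota$ to $\tau$ undergo both changes, and the other edges are kept.

Call a path \textit{neutral} if its output fixes the stack $1$. By (S2) and induction along \eqref{Eq:ins}, every word of $K^\circ$ is read on a neutral closed path at every state. Conversely, take a non-empty neutral successful path. Its output begins with a new letter, and so contains the inverse of one. Let $\gamma_j^{-1}$ be the first such inverse. It ends a subword $\gamma_iz\gamma_j^{-1}$ in which $z$ involves no new letters. By (S2), $i=j$ and $1\cdot z=1$. The corresponding subpath is therefore closed and neutral, and reads a word of $K$. Deleting it and using induction, we see that the input lies in $K^\circ$.

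(2) By (1) and Proposition~\ref{Prop:examples}, every super-AFL containing $\IP^G$ contains $\hD(G)$. Let $K,K_a\in\hD(G)$ be given by disjoint transducers $T,T_a$ without final outputs. Form their union, with the initial and final states of $T$. For each edge $e$ of the union, going from $i$ to $j$, reading a letter $a$ and outputting $z$, take a new stack letter $\gamma_e$. Add $\varepsilon$-edges with output $z\gamma_e$ from $i$ to the initial states of $T_a$, and $\varepsilon$-edges with output $\gamma_e^{-1}$ from the final states of $T_a$ to $j$.

In a neutral successful path, $e$ can be replaced by a detour reading any given word of $K_a$. Conversely, if such a path uses an added edge, then as in (1) the first inverse of a new letter ends such a detour, which can be replaced by the corresponding edge $e$. Thus $\hD(G)$ is closed under nested iterated substitution. Closure under union, concatenation and star follows by substituting into regular languages.

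(3) Choose $n\geq 1$ and distinct tuples $(x_{\gamma,1},\dots,x_{\gamma,n})\in X^n$ for $\gamma\in\Gamma$. Put $\theta(\gamma)=bx_{\gamma,1}b\cdots x_{\gamma,n}b$, $\theta(\gamma^{-1})=\theta(\gamma)^{-1}$, and $\theta(x)=x$ for $x\in X$. Then $\theta$ embeds $G\ast\Gamma^\ast$ in $G\ast\{b\}^\ast$, and $\theta(s)$ ends in $\theta(\gamma)$ if and only if $s$ ends in $\gamma$. Hence $D_\Gamma(G)=\theta^{-1}(D_{\{b\}}(G))$, and (S3) applies.
\end{proof}

\subsection{Simulating the monoid by a stack}

We return to $M$, and assume that $R$ is regular. Using Lemma~\ref{Lem:regular}, choose a generating set $X$ of $G$ containing all the $x_e$. As stack letters we take the letters of $Y$, and a symbol $[e,i]$ for each span $e$ and state $i$. Informally, $[e,i]$ records that we have begun to read a minimal word along $e$, and have reached $i$.

Define a substitution $\sigma$ on $A$. For an invertible letter $a$, let $\sigma(a)=\{\ov{a}\}\subseteq X$. For $y\in Y$, let $\sigma(y)$ consist of the following words, for all spans $e$ and states $i,j,l$:
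\begin{enumerate}[label=(\alph*)]
\item $y$;
\item $[e,l]$, where $e^-\xrightarrow{y}l$;
\item $w^{-1}[e,i]^{-1}[e,l]$, where $w\in W_{i,j}$ and $j\xrightarrow{y}l$;
\item $w^{-1}[e,i]^{-1}x_e$, where $w\in W_{i,j}$ and $j\xrightarrow{y}e^+$.
\end{enumerate}
Every $\sigma(a)$ is regular, and is finite if $R$ is finite.

\begin{lemma}\label{Lem:sigma}
Let $u\in A^\ast$.
\begin{enumerate}[label=\textnormal{(\arabic*)}]
\item There is $z\in\sigma(u)$ with $1\cdot z=\nu(u)$.
\item If $z\in\sigma(u)$ and $1\cdot z$ is defined and lies in $G\ast Y^\ast$, then $1\cdot z$ has value $\ov{u}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) We use induction on $|u|$. If $u$ is not minimal, it is a product of its exposed letters and of shorter minimal words, and we use (a) and (S2). An invertible letter presents no difficulty. So let $u\equiv y_1u_1\cdots u_{k-1}y_k$ be minimal, with pattern $y_1\ov{u}_1\cdots\ov{u}_{k-1}y_k$, where $k\geq2$. By Lemma~\ref{Lem:patterns} there is a piece $y_1v_1\cdots v_{k-1}y_k$ with $\ov{v}_t=\ov{u}_t$ for all $t$. For some span $e$ it labels a path
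\[
e^-\xrightarrow{y_1}i_1\xrightarrow{v_1}j_1\xrightarrow{y_2}i_2\xrightarrow{v_2}\cdots\xrightarrow{v_{k-1}}j_{k-1}\xrightarrow{y_k}e^+.
\]
Let $w_t=\psi(v_t)\in W_{i_t,j_t}$. By induction, choose $z_t\in\sigma(u_t)$ with $1\cdot z_t=\ov{u}_t$. The word
\[
z\equiv\big([e,i_1]z_1w_1^{-1}[e,i_1]^{-1}\big)\cdots\big([e,i_{k-1}]z_{k-1}w_{k-1}^{-1}[e,i_{k-1}]^{-1}\big)\,x_e
\]
lies in $\sigma(u)$: use (b) for $y_1$, (d) for $y_k$, and (c) for the other $y_t$. Each factor in parentheses fixes $1$, so $1\cdot z=x_e=\ov{u}$.

(2) Let $\Theta$ be the homomorphism from the monoid of stacks to the monoid of subsets of $M$ given by
\[
\Theta(g)=\{g\},\qquad\Theta(y)=\{\ov{y}\},\qquad\Theta([e,i])=\{\ov{v}\mid e^-\xrightarrow{v}i\}.
\]
It suffices to show that $\ov{u}\in\Theta(1\cdot z)$ whenever $z\in\sigma(u)$ and $1\cdot z$ is defined. We append letters to $u$ one at a time. The step is clear for invertible letters, and in cases (a) and (b).

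In cases (c) and (d), the current stack must have the form $s[e,i]\ov{w}$. So $\ov{u}=m\,\ov{v}\,\ov{w}$ with $m\in\Theta(s)$ and $e^-\xrightarrow{v}i$. By the definition of $W_{i,j}$, we have $\ov{w}=\ov{v'}$ for some $v'$ with $i\xrightarrow{v'}j$. Thus $\ov{uy}=m\,\ov{vv'y}$. In case (c), $vv'y$ labels a path from $e^-$ to $l$, so $\ov{uy}\in\Theta(s[e,l])$. In case (d), it labels a path from $e^-$ to $e^+$, so $\ov{uy}=mx_e\in\Theta(sx_e)$.
\end{proof}

\begin{theorem}\label{Thm:upper}
If $R$ is finite, then $\WP^M\in\cD(G)$. If $R$ is regular, then $\WP^M\in\hD(G)$.
\end{theorem}
\begin{proof}
Let $\sigma'$ be obtained from $\sigma$ by replacing each $[e,i]$ by a new symbol $[e,i]'$. Let $\Gamma$ consist of $Y$ and both families of symbols. Let $T$ read words of $A^\ast\#A^\ast$, outputting a word of $\sigma(a)$ for each letter $a$ before $\#$, and the formal inverse of a word of $\sigma'(a)$ for each letter $a$ after $\#$. It can be taken real-time if $R$ is finite. Its outputs on $u\#v^\trev$ are the words $z_1z_2^{-1}$ with $z_1\in\sigma(u)$ and $z_2\in\sigma'(v)$.

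If $\ov{u}=\ov{v}$, then one of these lies in $D_\Gamma(G)$, by Lemma~\ref{Lem:OZ}, Lemma~\ref{Lem:sigma}(1) and (S1). Conversely, if $z_1z_2^{-1}\in D_\Gamma(G)$, then $1\cdot z_1=1\cdot z_2$. The left side contains no $[e,i]'$ and the right side no $[e,i]$, so this stack lies in $G\ast Y^\ast$. By Lemma~\ref{Lem:sigma}(2), $\ov{u}=\ov{v}$. Thus $\WP^M=T^{-1}(D_\Gamma(G))$.
\end{proof}

\subsection{Simulating a stack by the monoid}

Throughout this subsection we assume that $R$ is finite, that $G$ is infinite, and that $\Pi\ne\varnothing$. Call $m\in M$ \textit{dead} if $1\notin MmM$. Any multiple of a dead element is dead. A \textit{test} for a subgroup $H$ of $G$ is a pair $(P,Q)$ of non-units of $M$ such that $PQ=1$, and $PhQ$ is dead for all $h\in H\setminus\{1\}$.

\begin{lemma}\label{Lem:test}
If a finitely generated subgroup $H$ of $G$ has a test, then $\IP^{H\ast\B}\le\IP^M$.
\end{lemma}
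\begin{proof}
Extend the inclusion of $H$ to a homomorphism $H\ast\B\to M$ by $b\mapsto P$ and $c\mapsto Q$. It suffices to show that only $1$ maps to $1$. Write an element mapping to $1$ as $h_0d_1h_1\cdots d_nh_n$, with $h_i\in H$, $d_i\in\{b,c\}$, and $n$ least. Suppose $n\ge1$. As $Q$ is not right invertible and $P$ is not left invertible, $d_1=b$ and $d_n=c$. So $d_i=b$ and $d_{i+1}=c$ for some $i$, and $h_i\ne1$ since $n$ is least. Then the image is dead, a contradiction. Thus $n=0$ and $h_0=1$.
\end{proof}

Fix a pattern $y_1g_1y_2\cdots y_k\in\Pi$. Let $p$ and $q$ be the values of $y_1$ and of $y_2g_2\cdots y_k$. Let $F\subseteq G$ be the finite set of inner coefficients of elements of $\Pi$.

\begin{lemma}\label{Lem:dead}
Let $m\in M$. If neither the first nor the last coefficient of $\nu(m)$ lies in $F$, then $pmq$ is dead.
\end{lemma}
\begin{proof}
Let $s,t\in M$. We apply Lemma~\ref{Lem:ends}. The element $\nu(s)y_1$ is reduced, since a pattern ends in a left invertible letter. The element $y_2g_2\cdots y_k\nu(t)$ is reduced, since a segment in $\Pi$ would have to begin with some $y_ig_i\cdots y_k$, $i\ge2$, making this right invertible. Now consider
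\[
\nu(s)y_1\cdot\nu(m)\cdot y_2g_2\cdots y_k\nu(t).
\]
A segment lying in none of the three factors has an inner coefficient outside $F$. So the product is reduced. It has positive degree, so $spmqt\ne1$ by Lemma~\ref{Lem:reduced}.
\end{proof}

\begin{theorem}\label{Thm:lower}
With the assumptions of this subsection, suppose that either
\begin{enumerate}[label=\textnormal{(\arabic*)}]
\item $G$ is residually finite; or
\item distinct elements of $\Pi$ have distinct values, and $G$ has no non-trivial finite normal subgroup.
\end{enumerate}
Then $K\le\IP^M$ for every $K\in\cD(G)$.
\end{theorem}
\begin{proof}
If $H$ has finite index in $G$, then $H\ne1$, and $\cD(H)=\cD(G)$ by Lemma~\ref{Lem:basic} and Proposition~\ref{Prop:stacks}(1). So, by Proposition~\ref{Prop:stacks}(3) and Lemma~\ref{Lem:test}, it suffices to find a test for some such $H$. Put $P_0=pg_1$ and $Q_0=q(pg_1q)^{-1}$. These are non-units with $P_0Q_0=1$. By Lemma~\ref{Lem:dead}, $P_0gQ_0$ is dead for all $g\in G\setminus g_1^{-1}F$.

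(1) Choose $H$ of finite index with $H\cap g_1^{-1}F=\{1\}$. Then $(P_0,Q_0)$ is a test for $H$.

(2) We find a test for $G$ itself. Let $C=\{g\in G\mid pgq\in G\}$, so that $g_1\in C\subseteq F$. If $g\in C$, then $y_1gy_2g_2\cdots y_k$ is not reduced. By Lemma~\ref{Lem:ends}, a segment of it lying in $\Pi$ must start at $y_1$. It must also end at $y_k$, as otherwise the remaining terminal segment would be a unit. Thus $y_1gy_2g_2\cdots y_k\in\Pi$. By hypothesis, it follows that
\begin{equation}\label{Eq:inj}
g\mapsto pgq\quad\text{is injective on } C.
\end{equation}

Call a pair $(P,Q)$ of non-units \textit{admissible} if $g=1$ is the one and only $g\in G$ with $PgQ=1$, and the set
\[
E(P,Q)=\{g\in G\setminus\{1\}\mid PgQ\text{ is not dead}\}
\]
is finite. By \eqref{Eq:inj}, $(P_0,Q_0)$ is admissible. Let $(P,Q)$ be admissible with $E=E(P,Q)$ of least cardinality. We must show that $E=\varnothing$. For $f\in C$ and $h\in G$, put
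\[
P'=pfhP,\qquad Q'=Qh^{-1}q(pfq)^{-1}.
\]
These are non-units, $P'Q'=1$, and $E(P',Q')\subseteq E$. For $g\in E$, write $m_g=PgQ\neq1$. Then
\begin{equation}\label{Eq:wrap}
P'gQ'=p\,(fhm_gh^{-1})\,q\,(pfq)^{-1}.
\end{equation}
If $m_g$ is a unit, then $P'gQ'\ne1$ by \eqref{Eq:inj}.

We claim that every $m_g$ is a unit. If $m_g$ is not, then $\nu(m_g)$ has positive degree. Let $\alpha$ and $\omega$ be its first and last coefficients. Those of $\nu(fhm_gh^{-1})$ are $fh\alpha$ and $\omega h^{-1}$. By Lemma~\ref{Lem:dead}, \eqref{Eq:wrap} is therefore dead for all but finitely many $h$. As $G$ is infinite and $E$ is finite, one choice of $h$ works for all such $g$ at once. Then $(P',Q')$ is admissible and $E(P',Q')$ is smaller than $E$, a contradiction. This proves the claim.

It follows that $(P',Q')$ is admissible for all $f$ and $h$, and so $E(P',Q')=E$. The claim therefore applies to $(P',Q')$ as well. By \eqref{Eq:wrap}, this means that $fhm_gh^{-1}\in C$ for all $f\in C$, $h\in G$ and $g\in E$. Thus every conjugate of $m_g$ lies in the finite subgroup $\{x\in G\mid Cx=C\}$. These conjugates generate a finite normal subgroup, which must be trivial. As $m_g\ne1$, we conclude that $E=\varnothing$.
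\end{proof}

\section{The word problem}

\noindent We can now answer Question~\ref{Q:main} for trios.

\begin{theoremB}\label{Thm:A}
Let $\cc$ be a trio. The following are equivalent.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item \eqref{Eq:star} holds for every finitely presented special monoid $M$.
\item If a finitely presented group $G$ has word problem in $\cc$, then so does $G\ast\B$.
\item If a finitely presented group has word problem in $\cc$, then it has word problem in some insertive trio contained in $\cc$.
\end{enumerate}
If $\cc$ is a full trio, then one may replace ``finitely presented'' by ``regularly presented'' in \textnormal{(i)}, and ``insertive trio'' by ``super-AFL'' in \textnormal{(iii)}.
\end{theoremB}
\begin{proof}
If $M$ is regularly presented, then $U(M)$ is finitely presented by Lemma~\ref{Lem:regular}. So the forward implication in \eqref{Eq:star} always holds, by Lemma~\ref{Lem:basic}.

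(i)$\implies$(ii). The monoid $G\ast\B$ is a finitely presented special monoid with group of units $G$.

(ii)$\implies$(iii). Let $G$ be finitely presented with $\WP^G\in\cc$. If $G\ne1$, then $\cD(G)\subseteq\cc$ by Proposition~\ref{Prop:stacks}(3), and $\cD(G)$ is an insertive trio containing $\WP^G$. If $G=1$, replace it by the group of order two, whose word problem is equivalent.

(iii)$\implies$(i). If $G=U(M)$ has word problem in $\cc$, then $\cD(G)\subseteq\cc$ by Proposition~\ref{Prop:stacks}(1). So $\WP^M\in\cc$ by Theorem~\ref{Thm:upper}.

Finally, let $\cc$ be full. The modified forms of (i) and (iii) imply the original ones. Conversely, (iii) gives $\cD(G)\subseteq\cc$, and hence $\hD(G)\subseteq\cc$, for every finitely presented group $G$ with word problem in $\cc$. The modified forms now follow from Theorem~\ref{Thm:upper} and Proposition~\ref{Prop:stacks}(2).
\end{proof}

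By Proposition~\ref{Prop:examples}, we obtain:

\begin{corollary}\label{Cor:classes}
The equivalence \eqref{Eq:star} holds for every super-AFL and every regularly presented special monoid. For finitely presented special monoids it also holds for the growing context-sensitive, the deterministic context-sensitive, and the context-sensitive languages, for non-deterministic linear time, and for $\mathsf{NP}$.
\end{corollary}

In each case $\WP^M\in\cc$ is also equivalent to $\IP^M\in\cc$, since $\WP^G\le\IP^M\le\WP^M$. By the Muller--Schupp theorem, a regularly presented special monoid has context-free word problem precisely when $U(M)$ is virtually free. For the groups with growing context-sensitive word problem, see Holt, Rees \& Shapiro \cite{HRS}.

\begin{remark}\label{Rem:CF}
The first part of the corollary fails for context-free sets of defining words, even when the group of units is trivial. We use a familiar doubling trick for cancellation in context-free languages, cf.\ \cite{BJW}. Let $M_2$ have generators $a,b,c,d,s,t$ and defining words
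\[
\{ad,\ bc\}\cup sabL^\ast t,\qquad\text{where } L=\{c^ndab^{2n}\mid n\ge1\}.
\]
Let $V$ be the set of words obtained from $abL^\ast$ by deleting $ad$ and $bc$ for as long as possible. Then $M_2$ is also defined by the words $ad$, $bc$ and $svt$ ($v\in V$). These have no overlaps, and none contains another, so deleting them is a complete rewriting system.

These words are all minimal. Indeed, none ends in $a$ or $b$, so $a$ and $b$ are not left invertible. Also, the homomorphism $M_2\to\B$ which sends $s,t$ to the generators $b,c$ of $\B$, and the other letters to $1$, sends each non-empty proper prefix of $svt$ to a non-unit. Hence $U(M_2)=1$ by Lemma~\ref{Lem:patterns}.

Now $ab^m\cdot c^ndab^{2n}$ cancels to $ab^{2m}$ if $m=n$. Otherwise it leaves a subword $bd$ or $ac$, which never disappears. So $\IP^{M_2}\cap\, sab^\ast t=\{sab^{2^j}t\mid j\ge0\}$, and $M_2$ does not have context-free word problem.
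\end{remark}

\subsection{Individual monoids}

The two simulations together give the exact position of $\WP^M$.

\begin{theoremB}\label{Thm:B}
Let $M$ be a finitely presented special monoid whose group of units $G$ is infinite. Suppose that $G$ is residually finite, or that $M$ has a special presentation with one relation. Then the word problem of $M$ is equivalent to that of $G$, of $G\ast\mathbb{N}$, or of $G\ast\B$, according as $M$ is a group, is cancellative but not a group, or is not cancellative. In the last case, the least full trio containing the word problem of $M$ is the least super-AFL containing the word problem of $G$.
\end{theoremB}
\begin{proof}
If $M$ is cancellative but not a group, then $M\cong G\ast Y^\ast$ with $Y\ne\varnothing$. By Proposition~\ref{Prop:stacks}(3), each of $M$ and $G\ast\mathbb{N}$ embeds in the other, and Lemma~\ref{Lem:basic} applies.

Suppose $M$ is not cancellative, so that $\Pi\neq\varnothing$. We check that if $R=\{r\}$, then condition (2) of Theorem~\ref{Thm:lower} holds. By Lemma~\ref{Lem:patterns}, $G\cong\pres{Gp}{\Phi}{\phi(r)=1}$, where $\Pi\subseteq\Phi$ and $\phi(r)$ is a positive word involving every generator. If $|\Phi|\ge3$, any two generators freely generate a free group, by Magnus' Freiheitssatz \cite{LS}. If $|\Phi|=2$, equality of the generators would make $G$ finite cyclic. So distinct patterns have distinct values.

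Next, a non-trivial element of a finite normal subgroup would have finite order and a centraliser of finite index. But in a one-relator group with torsion, the centraliser of every non-trivial element is cyclic (Newman \cite{Newman}). This centraliser would therefore be finite, which is impossible as $G$ is infinite.

Thus Theorem~\ref{Thm:lower} applies under either hypothesis. Together with Theorem~\ref{Thm:upper}, it shows that the least trio containing $\WP^M$ is $\cD(G)$. The same holds for $\WP^{G\ast\B}$, by Theorem~\ref{Thm:upper} and Proposition~\ref{Prop:stacks}(3). The least full trio containing $\WP^M$ is therefore $\hD(G)$, and Proposition~\ref{Prop:stacks}(2) completes the proof.
\end{proof}

In particular, iteration cannot be omitted from the hypotheses on $\cc$.

\begin{corollary}\label{Cor:fails}
There is a full AFL, closed under substitution and reversal and containing the context-free languages, for which \eqref{Eq:star} fails for every non-cancellative finitely presented special monoid whose group of units is virtually $\mathbb{Z}^2$.
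\end{corollary}
\begin{proof}
We follow Greibach's argument on non-generators \cite{GreibachChains}. The super-AFL $\hD=\hD(\mathbb{Z}^2)$ is generated as a full trio by $D=D_{\{b\}}(\mathbb{Z}^2)$. Let $\cN$ consist of those languages in $\hD$ which do not generate it. This is a full trio. It is closed under reversal, because $D^\trev$ is a renaming of $D$.

Every super-AFL contains the context-free languages \cite{GreibachNested}. These all lie in $\cN$, as $\IP^{\mathbb{Z}^2}$ is not context-free. Also $\IP^{\mathbb{Z}^2}\in\cN$, since the full trio it generates consists of blind counter languages, and these do not include all context-free languages \cite{GreibachBlind}.

Let $\cN'$ be the class obtained by substituting languages of $\cN$ into languages of $\cN$. It is a full trio \cite{Berstel}, contained in $\hD$. The syntactic lemma for full trios \cite{GreibachChains,Beauquier} states that if $K_1,K_2$ are languages over disjoint alphabets, and
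\[
\{a_1w_1\cdots a_nw_n\mid a_1\cdots a_n\in K_1,\ w_1,\dots,w_n\in K_2\}
\]
lies in $\cN'$ (the $a_i$ being letters), then $K_1\in\cN$ or $K_2\in\cN$. Taking two copies of $D$ shows that $\cN'\ne\hD$. So $\cN'$ contains no generator of $\hD$, i.e.\ $\cN'\subseteq\cN$. Thus $\cN$ is closed under substitution, and is therefore a full AFL. For $M$ as in the statement, $\WP^{U(M)}\in\cN$, while $\WP^M\notin\cN$ by Theorem~\ref{Thm:B}.
\end{proof}

One such monoid is $\pres{Mon}{a,b,c}{acabcabcac=1}$, whose group of units is the Klein bottle group \cite{NB}.

Theorem~\ref{Thm:B} is false for finite $G$. Free monoids of ranks one and two both have trivial group of units, but only the first has one-counter word problem. For finite $G$, however, $\WP^M$ is context-free, so this case matters only for trios which omit some context-free language. We have not been able to settle the remaining case, where $G$ is infinite.

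\begin{question}\label{Q:open}
Let $M$ be a non-cancellative finitely presented special monoid with infinite group of units $G$. Is it always true that $\WP^M\sim\WP^{G\ast\B}$?
\end{question}

The reduction $\WP^M\le\WP^{G\ast\B}$ always holds, by Theorem~\ref{Thm:upper} and Proposition~\ref{Prop:stacks}(3).

\subsection{Deterministic time}

Time is measured on multi-tape Turing machines. The monoid is fixed, so its finitely many patterns may be built into the machine. We use the left-to-right reduction procedure of Book \cite{Book}. The difficulty is that our coefficients are stored as long words, which might have to be tested repeatedly as they grow. Lemma~\ref{Lem:ends} allows us to avoid this.

\begin{theoremB}\label{Thm:C}
The word problem for a finitely presented special monoid $M$ can be solved in deterministic linear time with an oracle for the word problem of $U(M)$, using queries of linear total length.
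\end{theoremB}
\begin{proof}
Choose a generating set $X$ of $G$ containing the values of all minimal words and the coefficients of all elements of $\Pi$. The machine reads $u\in A^\ast$ from left to right. It keeps on a tape a word $v_0y_1v_1\cdots y_mv_m$, with $y_i\in Y$ and \textit{blocks} $v_i\in X^\ast$, which represents in $G\ast Y^\ast$ the image under $\nu$ of the prefix read so far.

On reading an invertible letter, it appends the value of that letter to the last block. On reading $y\in Y$, it appends $y_{m+1}=y$ and an empty block. Only the terminal segments $f_j=y_j\ov{v}_j\cdots\ov{v}_my_{m+1}$ can now lie in $\Pi$. Starting from $j=m+1$, it proceeds as follows.
\begin{enumerate}[label=(\arabic*)]
\item If $f_j\in\Pi$, it erases everything from $y_j$ onwards, appends the value of $f_j$ to $v_{j-1}$, and stops.
\item Otherwise, if $f_j$ is a terminal segment of an element of $\Pi$, it \textit{examines} $v_{j-1}$, i.e.\ it finds which element of $X$, if any, equals $\ov{v}_{j-1}$. If there is one and $j>1$, it continues with $j-1$. If not, it stops.
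\item In all other cases, it stops.
\end{enumerate}
Afterwards the tape represents a reduced element with the correct value. By Lemma~\ref{Lem:reduced}, it again represents the image under $\nu$ of the prefix read.

The first examination of a block uses $|X|$ queries. If the value of the block is $x\in X$, the block is replaced by a single marked letter $x$. Otherwise a mark is put at its right end.

We claim that nothing is ever appended to a block after it has been examined. When $v_{j-1}$ is examined, the part of the tape to its right has value $\ov{f}_j$, which is not right invertible by Lemma~\ref{Lem:ends}. After a further input word $w$ has been processed, if $v_{j-1}$ has not been erased, that part and anything appended to $v_{j-1}$ together have value $\ov{f}_j\ov{w}$. This is not a unit. So $v_{j-1}$ never becomes the last block again, which proves the claim.

Hence the marks remain valid, and later examinations take constant time. Each input letter creates at most one block, and appends at most one letter to a block. So all first examinations together take time $O(|u|)$, with queries of total length $O(|u|)$. The rest of the work takes constant time per input letter. Indeed, the degrees of patterns are bounded, and every block passed over in (2) is a single letter, so $f_j$ can be held in the finite control.

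To decide whether $\ov{u}=\ov{u'}$, compute the tapes for $u$ and $u'$. Check that they contain the same sequence of letters from $Y$, and compare corresponding blocks with one query each. This is correct by Lemma~\ref{Lem:OZ}, and has linear total cost.
\end{proof}

\begin{corollary}
Let $M$ be a finitely presented special monoid, and let $f$ satisfy $f(n)\ge n$ and $f(m)+f(n)\le f(m+n)$. Then the word problem for $M$ is decidable in deterministic time $f(O(n))$ if and only if that for $U(M)$ is. In particular, it is decidable in linear time if $U(M)$ is hyperbolic, and for every monoid $\pres{Mon}{A}{w^k=1}$ with $k\ge2$.
\end{corollary}
\begin{proof}
Queries of total length $O(n)$ can be answered in total time $f(O(n))$. For the converse, write the generators of $U(M)$ as words over $A$. Hyperbolic groups have a Dehn algorithm, which runs in linear time \cite{DA}. If $w^k=1$, then $w$ is invertible and $\phi(w^k)=\phi(w)^k$. So in the last case $U(M)$ is a one-relator group whose relator is a proper power, and it has a Dehn algorithm by Newman's spelling theorem \cite{Newman}.
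\end{proof}

The virtually free case proves \cite[Conjecture~1]{NB}, with linear in place of quadratic time. For an arbitrary non-decreasing time bound $f(n)\ge n$ for $U(M)$, Theorem~\ref{Thm:C} gives the bound $O(n)\cdot f(O(n))$ for $M$. This answers \cite[Question~3]{NB} affirmatively, up to the linear rescaling of $n$ which already arises from a change of generators.

\subsection{Infix presentations}

Following \cite{NB}, let $\Delta$ be the set of minimal words $\mu$ for which there is a piece with the same value and of length at least $|\mu|$. A special presentation is \textit{infix} if no word of $\Delta$ is a proper subword of another. It is asked in \cite[Question~4]{NB} whether an infix presentation always exists, and the monoid $M_1$ of Example~\ref{Ex:M1} is proposed there as a likely counterexample. Patterns allow us to confirm this.

\begin{proposition}\label{Prop:infix}
The monoid $M_1=\pres{Mon}{a,b}{abaabbab=1}$ has no infix presentation.
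\end{proposition}
\begin{proof}
Let $M$ be given by an infix presentation. Suppose that some piece has a non-empty proper invertible subword, and let $\mu$ be a shortest one. Then $\mu$ is minimal and has no such subword itself, so every word with the same pattern has length at least $|\mu|$. By Lemma~\ref{Lem:patterns}, $\mu\in\Delta$, a contradiction. Thus all coefficients of elements of $\Pi$ equal $1$.

Let $s,t\in M$ be non-units, and let $g\in G$. If $sgt$ is a unit, then $\nu(s)g\nu(t)$ is not reduced, so its inner coefficient at the junction must be $1$. This determines $g$ from $s$ and $t$. In $M_1$, however, $\ov{a}$ and $\ov{b}$ are non-units, while both $\ov{a}\cdot1\cdot\ov{b}$ and $\ov{a}\cdot x\cdot\ov{b}$ are units, and $x\ne1$.
\end{proof}

\end{document}
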